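\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand\bbox{\hfill$\Box$\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\it #2}\medskip}
\newtheorem{thm}{}[section]
\title{Butterfly minors of super-tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em super-tournament} is a digraph, possibly with loops and parallel edges, in which every two vertices are adjacent. Kim conjectured that butterfly minor containment is a well-quasi-order neither on super-tournaments nor on simple digraphs with stability number at most two. We disprove the first half of this conjecture and prove the second. More generally, forbidding a graph $F$ as a subgraph of the graph of non-adjacent pairs yields a well-quasi-order if and only if $F$ is bipartite.
\end{abstract}

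\section{Introduction}

Contracting an edge of a digraph can create a directed cycle, and there are two standard ways to avoid this. One is to contract only strongly-connected subdigraphs, which gives {\em strong minors}. The other, the subject of this paper, is to contract a non-loop edge $uv$ only when it is the only edge with tail $u$ or the only edge with head $v$. We say $H$ is a {\em butterfly minor} of $G$ if a copy of $H$ can be obtained from $G$ by such contractions and by deleting vertices and edges \cite{JRST}. Digraphs are finite and may have loops and parallel edges, and a contraction removes only the contracted edge. Paths are always directed, and ``disjoint'' means vertex-disjoint.

Two distinct vertices are {\em adjacent} if some edge joins them, in either direction. A digraph is a {\em super-tournament} if all pairs of distinct vertices are adjacent. It is {\em simple} if it has no loops and no two edges with the same tail and the same head, and a simple super-tournament is {\em semi-complete}. The {\em stability number} is the largest number of pairwise non-adjacent vertices.

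A quasi-order is a {\em well-quasi-order}, or {\em wqo}, if every infinite sequence $q_1,q_2,\ldots$ in it has terms $q_i\le q_j$ with $i<j$. We use three standard facts: a finite product of wqos is a wqo; every infinite sequence in a wqo has an infinite non-decreasing subsequence; and a wqo has no infinite strictly decreasing sequence of down-closed subsets.

Digraphs in general are not a wqo under any of the usual containment relations. For butterfly minors, Chudnovsky, Muzi, Oum, Seymour and Wollan proved that one obtains a wqo by bounding the number of changes of direction along paths of the underlying graph (see \cite{LM}, where the analogue for strong immersion is proved). This does not cover dense digraphs. Among those, tournaments are a wqo under strong immersion \cite{CS}, and so are semi-complete digraphs \cite{BPP}. Kim and Seymour \cite{KS} proved that semi-complete digraphs are a wqo under strong minors. They also showed that this fails for two larger classes: super-tournaments, and simple digraphs with stability number at most two.

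Barbero, Paul and Pilipczuk \cite{BPP} report that Kim's thesis \cite{Kim} contains the corresponding theorem for butterfly minors of semi-complete digraphs, together with the following conjecture, which we take from their account: {\em neither of the two larger classes is a wqo under butterfly minor containment}. We settle both halves, and the answers are different.

For $t\ge1$, say a digraph is {\em $t$-dense} if there is an edge between every two disjoint sets of $t$ vertices. The $1$-dense digraphs are the super-tournaments.

\begin{thm}\label{main}
For every $t\ge1$, the $t$-dense digraphs form a wqo under butterfly minor containment. In particular, so do the super-tournaments.
\end{thm}

\begin{thm}\label{anti}
There are infinitely many simple digraphs, none a butterfly minor of another, each with a partition of its vertex set into two sets that induce semi-complete digraphs.
\end{thm}

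The digraphs in \ref{anti} have stability number at most two. Together the two results locate the boundary exactly. The {\em non-adjacency graph} of $G$ is the graph on $V(G)$ whose edges are the non-adjacent pairs.

\begin{thm}\label{dichotomy}
Let $\mathcal G$ be a class of graphs closed under isomorphism and taking subgraphs. The digraphs with non-adjacency graph in $\mathcal G$ form a wqo under butterfly minor containment if and only if some bipartite graph is not in $\mathcal G$.
\end{thm}
\Proof If some bipartite graph is missing from $\mathcal G$, then so is some $K_{t,t}$, and \ref{main} applies. Otherwise the class contains the digraphs of \ref{anti}.~\bbox

Our plan for \ref{main} comes from Kim and Seymour \cite{KS}. We reduce to bounded path-width, cut the digraph along separations of minimum order, and compare the resulting parts by induction. The comparisons are then spliced together along disjoint paths that run through all the separations. Two further devices are theirs: raising the number of roots of an indecomposable part, and recording adjacency by labels.

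In their setting the edges between distant parts carry no information, and Higman's theorem \cite{Higman} finishes the argument. Here the multiplicities of those edges form an arbitrary matrix, which no sequence of labels records. Indeed, the strong minor antichain of super-tournaments in \cite{KS} is hidden in this matrix. We show instead that all but a bounded number of vertices can be represented by sets so large that any multiplicity is available between them.

It is convenient to describe butterfly minors by models. We write $G|X$ for the subdigraph induced on $X$. A {\em model} of $H$ in $G$ assigns to each $v\in V(H)$ a vertex $c(v)$, its {\em centre}, and sets $I(v),O(v)\subseteq V(G)$ with $I(v)\cap O(v)=\{c(v)\}$, such that:
\begin{itemize}
\item the sets $I(v)\cup O(v)$ are pairwise disjoint;
\item $G|I(v)$ has a path from each of its vertices to $c(v)$, and $G|O(v)$ has a path from $c(v)$ to each of its vertices; and
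\item for all $u,v\in V(H)$, possibly equal, $G$ has at least as many edges from $O(u)$ to $I(v)$ as $H$ has from $u$ to $v$.
\end{itemize}
The following is well known (see \cite{AKKW}), but we check it with multiplicities.

\begin{thm}\label{models}
Models of $H$ in $G$ and of $G$ in $F$, with centre maps $c$ and $c'$, yield a model of $H$ in $F$ with centre map $c'\circ c$. Moreover, $H$ is a butterfly minor of $G$ if and only if there is a model of $H$ in $G$.
\end{thm}
\Proof Let the models be $(c,I,O)$ and $(c',I',O')$. For $v\in V(H)$, let $W$ be the union of $I'(c(v))$ and all the sets $I'(x)\cup O'(x)$ with $x\in I(v)\setminus\{c(v)\}$. Let $I''(v)$ be the set of vertices that can reach $c'(c(v))$ in $F|W$. It includes $I'(x)$ for every $x\in I(v)$. Defining $O''(v)$ symmetrically gives the required model.

A single deletion or contraction has a model. For instance, if $uv$ is the only edge with tail $u$, give the new vertex the sets $I=\{u,v\}$ and $O=\{v\}$. So every butterfly minor has a model. Conversely, given a model, keep only an in-tree spanning each $I(v)$, an out-tree spanning each $O(v)$, both rooted at $c(v)$, and the right number of edges from each $O(u)$ to each $I(v)$. Every vertex of $I(v)\setminus\{c(v)\}$ now has out-degree one, and every vertex of $O(v)\setminus\{c(v)\}$ has in-degree one. So the trees can be contracted.~\bbox

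A {\em separation} of $G$ is a pair $(C,D)$ with $C\cup D=V(G)$ and no edge from $C\setminus D$ to $D\setminus C$. Its {\em separator} is $C\cap D$, and its {\em order} is $|C\cap D|$. A {\em sweep} is a sequence of separations in which each term arises from the one before by adding one vertex to $C$ or deleting one from $D$. Its {\em width} is the largest order of a term. The {\em width} of $G$ is the least width of a sweep from $(\emptyset,V(G))$ to $(V(G),\emptyset)$. This is the path-width of \cite{KS} plus one, but we shall only use sweeps. We deduce \ref{main} from two statements.

\begin{thm}\label{exclude}
For every $t\ge1$ and every digraph $H$ there exists $k$ such that every $t$-dense digraph not containing $H$ as a butterfly minor has width at most $k$.
\end{thm}

\begin{thm}\label{bounded}
For all $t\ge 1$ and $k\ge0$, the $t$-dense digraphs of width at most $k$ form a wqo under butterfly minor containment.
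\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{exclude} and \ref{bounded}.\ \ }
Take an infinite sequence of $t$-dense digraphs. If its first term is a butterfly minor of no later term, then the later terms have bounded width by \ref{exclude}. One of them is then a butterfly minor of a subsequent one, by \ref{bounded}.~\bbox

We prove \ref{exclude} in section 2. Sections 3 and 4 set up the decomposition, and section 5 uses it to prove a rooted and labeled form of \ref{bounded}. Section 6 contains the proof of \ref{anti}.

\section{Excluding a digraph}

For semi-complete digraphs, \ref{exclude} follows from a theorem of Fradkin and Seymour \cite{FS}. Kitsunai, Kobayashi and Tamaki \cite{KKT} extended that theorem to digraphs in which every vertex has a bounded number of non-neighbours. In a $t$-dense digraph many vertices may have many non-neighbours, so we give a direct argument.

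\bigskip

\noindent{\bf Proof of \ref{exclude}.\ \ }
Let $h=|V(H)|+|E(H)|+1$. The complete digraph with $h$ vertices contains a subdivision of $H$. So if $G$ is $t$-dense and does not contain $H$ as a butterfly minor, then $G$ has no model of this complete digraph. Write $V=V(G)$. For $L\subseteq V$, let $\partial L$ be the set of vertices outside $L$ with an in-neighbour in $L$. Call $L$ {\em thin} if $|\partial L|<h$.

\claim{1}{If $L,M$ are thin and $|M\setminus L|\ge t+h$, then $|L\setminus M|<t+h$.}

There is no edge between the disjoint sets $M\setminus(L\cup\partial L)$ and $L\setminus(M\cup\partial M)$. The first has at least $t$ members, so the second has fewer than $t$. Thus (1) holds.

\medskip

The stability number of $G$ is less than $2t$. By Ramsey's theorem there exists $p$, depending only on $t$ and $h$, such that any $p$ vertices of $G$ include a transitive tournament with $2(t+2h)$ vertices.

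\claim{2}{If $L\ne V$ is thin, there is a thin set $M$ with $|L|<|M|\le|L|+p$.}

Since $V$ is thin, we may choose a smallest thin set $M$ with $|M|>|L|$. Suppose that $|M|>|L|+p$. Then $M\setminus L$ includes disjoint sets $A,B$ of size $t+2h$ with an edge from every member of $B$ to every member of $A$. If there were $h$ disjoint paths from $A$ to $B$, they would give a model of the complete digraph: take each path as a set $O(v)$, with its first vertex as centre. So by Menger's theorem some set $S$ with $|S|<h$ meets every path from $A$ to $B$.

Let $K$ be the set of vertices reachable from $A\setminus S$ in $G\setminus S$. Then $K$ is thin, $A\setminus S\subseteq K\setminus L$, and $B\subseteq M\setminus K$. Two applications of (1) give $|L|<|K|<|M|$, contrary to the choice of $M$. Thus (2) holds.

\medskip

Let $q=t(t+2h+1)$. By (2) there are thin sets $L_0=\emptyset,L_1,\ldots,L_r$ with $q\le|L_i|-|L_{i-1}|\le q+p$ for $1\le i\le r$, and with $|V|-|L_r|<q$. Let $U_i=L_0\cup\cdots\cup L_i$, and let $U_{r+1}=V$.

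\claim{3}{$|U_i\setminus L_i|<t+h$ for $1\le i\le r$.}

Otherwise there is a set $X$ of $t$ vertices in $U_i\setminus(L_i\cup\partial L_i)$. Let $W=L_i\setminus L_{i-1}$, so that $|W|\ge q$. Let $x\in X$, and choose $j<i$ with $x\in L_j$. Then $x$ has no in-neighbour in $W$. Its out-neighbours in $W$ lie in $(L_j\setminus L_{i-1})\cup\partial L_j$, which has fewer than $t+2h$ members by (1). So at least $t$ vertices of $W$ have no neighbour in $X$, a contradiction. Thus (3) holds.

\medskip

Every vertex of $U_i\setminus L_i$ lies in a thin subset of $U_i$, and so has fewer than $h$ out-neighbours outside $U_i$. Hence (3) gives $|\partial U_i|\le h(t+h)$ and $|U_{i+1}\setminus U_i|\le q+p+t+h$. Consider the separations $(U_i\cup\partial U_i,\,V\setminus U_i)$ for $0\le i\le r+1$. We pass from each to the next by first adding vertices to the first set, and then deleting vertices from the second. Every separator on the way is a subset of $(U_{i+1}\setminus U_i)\cup\partial U_{i+1}$. So this sweep has width bounded in terms of $t$ and $h$, and \ref{exclude} follows.~\bbox

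\section{Links and tracks}

From now until the end of section 5, $t$ and $k$ are fixed. Let $Q$ be a wqo and $m\ge0$. A {\em $(Q,m)$-piece} consists of a $t$-dense digraph $G$, a {\em labeling} $l:V(G)\to Q$, and numbered sets $A=\{a_1,\ldots,a_m\}$ and $B=\{b_1,\ldots,b_m\}$ of $m$ vertices each, such that:
\begin{itemize}
\item there are $m$ disjoint paths from $A$ to $B$, with any pairing of the ends; and
\item there is a sweep of width at most $k$ from $(A,V(G))$ to $(V(G),B)$.
\end{itemize}
The members of $A$ are the {\em left roots} and those of $B$ the {\em right roots}; a vertex may be both. There are no pieces with $m>k$.

For $(Q,m)$-pieces $P,P'$, we write $P\le P'$ if there is a model of $G$ in $G'$ with $c(a_i)=a_i'$ and $c(b_i)=b_i'$ for all $i$, and with $l(v)\le l'(c(v))$ for all $v\in V(G)$. By \ref{models} this is a quasi-order. Note that $P\le P'$ implies that $a_i=b_i$ if and only if $a_i'=b_i'$.

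For separations, write $(C,D)\le(C',D')$ if $C\subseteq C'$ and $D\supseteq D'$. The {\em meet} $(C\cap C',D\cup D')$ and {\em join} $(C\cup C',D\cap D')$ of any two separations are separations. Their orders have the same sum as the orders of the original two, because $(C,D)$ has order $|C|+|D|-|V(G)|$.

A {\em cut} of a piece is a separation $(C,D)$ with $A\subseteq C$ and $B\subseteq D$. Every cut has order at least $m$, and we call it {\em tight} if its order is $m$. The {\em part between} cuts $(C,D)\le(C',D')$ is $G|(D\cap C')$, with left roots $C\cap D$ and right roots $C'\cap D'$. The map $(E,F)\mapsto(C\cup E,D'\cup F)$ is a bijection from the cuts of this part to the cuts of the piece that lie between the two given ones. It preserves separators and $\le$, and we identify cuts accordingly.

The next result replaces the linked path-decompositions of \cite{KS}. The proof is the usual uncrossing argument; compare Erde \cite{Erde}.

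\begin{thm}\label{uncross}
The part between two tight cuts $S\le S'$ of a $(Q,m)$-piece is a $(Q,m)$-piece, for any numbering of its roots.
\end{thm}
\Proof Its cuts all have order at least $m$, so Menger's theorem provides the $m$ paths. Take a sweep of width at most $k$ for the whole piece. Replace each term by its join with $S$, and then by the meet of the result with $S'$. The meet and join of two cuts are cuts, and so have order at least $m$. Since $S,S'$ have order $m$, neither replacement increases the order of a term. Removing repetitions leaves a sweep from $S$ to $S'$ of width at most $k$, as required.~\bbox

A piece is a {\em link} if the cuts $(A,V(G))$ and $(V(G),B)$ are different and are its only tight cuts.

\begin{thm}\label{open}
For every $(Q,m)$-link:
\begin{enumerate}
\item there exist $a_{m+1}\notin A$ and $b_{m+1}\notin B$ such that adding them as a left root and a right root gives a $(Q,m+1)$-piece; and
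\item if some vertex $v$ is not a root, there are $m$ disjoint paths from $A$ to $B$ that avoid $v$.
\end{enumerate}
Consequently, if the $(Q,m+1)$-pieces form a wqo, then so do the $(Q,m)$-links.
\end{thm}
\Proof Take a sweep of width at most $k$ from $(A,V(G))$ to $(V(G),B)$. No term has order less than $m$. So the first step adds a vertex $a_{m+1}$ to the first set, and the last step deletes a vertex $b_{m+1}$ from the second. Omitting these two steps gives a sweep for the new roots. Every cut for the new roots is a non-tight cut of the link, so Menger's theorem provides $m+1$ disjoint paths. Hence the first statement holds.

If the second fails, then by Menger's theorem there is a tight cut with $v$ in its separator, which is impossible in a link. The final assertion holds because a model that respects the enlarged lists of roots respects the original lists.~\bbox

A {\em chain} for a piece is a maximal sequence $S_0<\cdots<S_n$ of tight cuts, possibly with $n=0$. By \ref{uncross}, the part $L_p$ between $S_{p-1}$ and $S_p$ is a link, for $1\le p\le n$. The links containing a given vertex are consecutive, and the vertex lies in each separator between them. The definition of a separation gives the following.

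\begin{thm}\label{direction}
If every link of the chain containing $u$ precedes every link containing $v$, then there is no edge from $u$ to $v$.
\end{thm}

In each $L_p$, choose $m$ disjoint paths from its left roots to its right roots. If $L_p$ has a non-root vertex, choose them to avoid one, using \ref{open}. These paths combine into $m$ disjoint paths $R_1,\ldots,R_m$ from $A$ to $B$, which we call {\em tracks}. (If $n=0$, the tracks are the single vertices of $A=B$.) We number the roots of each $L_p$ so that the $i$th left root and the $i$th right root are on $R_i$.

For $1\le\gamma\le m$,\ {\em channel $\gamma$} is the set $V(R_\gamma)$, and {\em channel $0$} is the set of vertices on no track. A link {\em uses} channel $\gamma\ge1$ if its two roots on $R_\gamma$ are different. It {\em uses} channel $0$ if it has a vertex in that channel; by the choice of the tracks, this happens whenever it has a non-root vertex. Thus every link uses some channel.

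\section{Saturated zones}

In this section we fix $m_0$, a wqo $Q$, and an infinite sequence $(P_j:j\in J)$ of $(Q,m_0)$-pieces, with digraphs $G_j$. We will repeatedly replace $J$ by an infinite subset. We assume:
\begin{quote}
$(*)$\ \ For every $m>m_0$ and every wqo $Q'$, the $(Q',m)$-pieces form a wqo.
\end{quote}
By \ref{open}, the $(Q',m)$-links then form a wqo for all $m\ge m_0$.

A {\em zone} of {\em level} $m$ in $P_j$ is a pair of cuts $(C,D)\le(C',D')$ of order $m$ such that the part between them is a $(Q,m)$-piece, together with a chain and tracks for that part. We number its roots by its tracks. Its {\em interior} is its set of non-root vertices, that is, $V(G_j)\setminus(C\cup D')$.

A {\em frame} consists of zones $Z_j^1,\ldots,Z_j^s$ in $P_j$ for each $j\in J$, with $s$ independent of $j$, such that:
\begin{itemize}
\item the second cut of each zone is at most the first cut of the next; and
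\item every vertex of $G_j$ is a root of one of the zones or is interior to one of them.
\end{itemize}
Let $X_j$ be the set of all roots of these zones. No member of $X_j$ is interior to a zone, and $X_j$ contains the roots of $P_j$. Since $|X_j|\le2ks$, we can shrink $J$ and identify all the sets $X_j$ with a single set $X$, in such a way that the following do not depend on $j$:
\begin{itemize}
\item the level of each zone;
\item which member of $X$ is each numbered root of $P_j$, and of each zone; and
\item the sets $X\cap C$ and $X\cap D'$ for each zone.
\end{itemize}
We always do this, and we speak of a zone $Z=(Z_j:j\in J)$ of the frame.

Relative to $Z$, a vertex $x\in X$ is {\em early} if $x\in C\setminus D'$, and {\em late} if $x\in D'\setminus C$. Any other member of $X$ is a one-vertex track of $Z$. A vertex $v$ of $Z_j$ {\em sees} $x$ if either $x$ is early and there is an edge from $v$ to $x$, or $x$ is late and there is an edge from $x$ to $v$. If $v$ is interior and $x$ is not a root of $Z$, then $v$ sees $x$ whenever they are adjacent.

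For $Y\subseteq X$, let $Q_Y=Q\times\mathbb N^Y\times\mathbb N^Y$, which is a wqo. We extend the label of each $v\in V(G_j)$ to a member of $Q_Y$ by recording, for each $y\in Y$, the number of edges from $v$ to $y$ and the number from $y$ to $v$.

Let $K=2k+(k+1)t$. A {\em state} for a zone $Z$ of level $m$ is a triple $(\Gamma,Y,\mathcal L)$ such that:
\begin{itemize}
\item $\Gamma\subseteq\{0,\ldots,m\}$ contains every channel used by a link of some $Z_j$;
\item $Y\subseteq X$ and $|Y|\le K$, and for each $y\in Y$ there exists $\gamma\in\Gamma$ such that no link of any $Z_j$ has a vertex in channel $\gamma$ that sees $y$; and
\item $\mathcal L$ is a down-closed set of $(Q_Y,m)$-links that contains every link of every $Z_j$, with its extended labels.
\end{itemize}
The {\em initial} state has all channels in $\Gamma$, has $Y=\emptyset$, and has all $(Q_Y,m)$-links in $\mathcal L$. Given a state, there are three kinds of {\em demand} that a link $L$ of $Z_j$ may satisfy:
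\begin{itemize}
\item $[\gamma]$, for $\gamma\in\Gamma$: the link $L$ uses channel $\gamma$;
\item $[\gamma,x]$, for $\gamma\in\Gamma$ and $x\in X\setminus Y$: some vertex of $L$ in channel $\gamma$ sees $x$;
\item $[\lambda]$, for $\lambda\in\mathcal L$: we have $\lambda\le L$, with extended labels.
\end{itemize}
We say $Z_j$ {\em meets} a sequence $d_1,\ldots,d_q$ of demands if it has $q$ distinct links that satisfy $d_1,\ldots,d_q$ respectively and occur in this order. The zone is {\em saturated} if every finite sequence of demands is met by $Z_j$ for all sufficiently large $j\in J$.

The next result takes the place of Higman's theorem. The greedy splitting in its proof is familiar from the study of down-closed sets of words (see \cite{KP}). The extra difficulty is that each split enlarges $X$, and so creates new demands on the other zones.

\begin{thm}\label{saturate}
After replacing $J$ by an infinite subset, there is a frame, with a state for each of its zones, in which every zone is saturated.
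\end{thm}
\Proof Start with one zone, the whole piece, in its initial state. Suppose that some zone $Z$ of the current frame, of level $m$ and with state $(\Gamma,Y,\mathcal L)$, is not saturated.

\claim{1}{There is a sequence $d_1,\ldots,d_q$ of demands that infinitely many $Z_j$ fail to meet, such that if $|Y|=K$ then every $d_i$ is of the first kind.}

This is clear if $|Y|<K$. If $|Y|=K$, then at least $(k+1)t$ members of $Y$ are not roots of $Z$. So there exist $\gamma\in\Gamma$ and $t$ of these members, none of which is seen by any interior vertex in channel $\gamma$ of any $Z_j$. These $t$ vertices are adjacent to no such interior vertex. Since $G_j$ is $t$-dense, channel $\gamma$ has fewer than $t$ interior vertices, and so at most $t$ links of $Z_j$ use it. We may therefore take $t+1$ copies of $[\gamma]$. Thus (1) holds.

\medskip

Keep only those $j$ for which $Z_j$ fails to meet this sequence. In $Z_j$, select the first link satisfying $d_1$, then the first later link satisfying $d_2$, and so on. The process fails at some $d_e$, and we may assume that $e$ is independent of $j$. The $e-1$ selected links divide the others into $e$ stretches of consecutive links, possibly empty. No link of the $i$th stretch satisfies $d_i$.

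We replace $Z$ by $2e-1$ zones. Each selected link becomes a zone of level $m+1$, by \ref{open}, and receives a new chain, new tracks and the initial state. Each stretch becomes a zone of level $m$, by \ref{uncross}, and inherits its chain and tracks from $Z$. (An empty stretch is given by two equal cuts.) The result is a frame. We shrink $J$ again, and extend the identification of the sets $X_j$ to the new roots. The other zones keep their states, and the $i$th stretch receives the following state:
\begin{itemize}
\item if $d_i=[\gamma]$, the state $(\Gamma\setminus\{\gamma\},\ \emptyset,\ \text{all links})$;
\item if $d_i=[\gamma,x]$, the state $(\Gamma,\ Y\cup\{x\},\ \text{all links})$;
\item if $d_i=[\lambda]$, the state $(\Gamma,\ Y,\ \{\mu\in\mathcal L:\lambda\not\le\mu\})$.
\end{itemize}
These are indeed states. A member of the old set $X$ that is early (or late) for a stretch is also early (or late) for $Z$, so a vertex that sees it in the stretch also saw it in $Z$. In the second case $|Y|<K$, by (1).

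Compare a new zone with $Z$. Either its level is larger; or the level is the same and $\Gamma$ is smaller; or both are the same and $Y$ is larger; or all three are the same and $\mathcal L$ is smaller. Levels are at most $k$, and $|Y|\le K$, and $\mathcal L$ is a down-closed subset of a wqo. So there is no infinite sequence of zones each created by splitting the previous one. Each split creates finitely many zones, and hence by K\H{o}nig's lemma the process stops. At that point every zone is saturated, as required.~\bbox

\section{The main proof}

We use $t$-density through the following observation.

\begin{thm}\label{dense}
In a $t$-dense digraph:
\begin{enumerate}
\item there are more than $N-t$ edges between any two disjoint sets of at least $N$ vertices; and
\item if $|W|\ge t(r+1)$, then fewer than $t$ vertices outside $W$ have fewer than $r$ neighbours in $W$.
\end{enumerate}
\end{thm}
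\Proof For the first, a maximal matching between the two sets leaves fewer than $t$ vertices uncovered in one of them. For the second, $t$ such vertices would have at least $t$ common non-neighbours in $W$.~\bbox

\begin{thm}\label{pieces}
For every $m_0\ge0$ and every wqo $Q$, the $(Q,m_0)$-pieces form a wqo.
\end{thm}
\Proof This is vacuous for $m_0>k$, so by downward induction we may assume $(*)$. Let $(P_j:j\in J)$ be an infinite sequence of $(Q,m_0)$-pieces, and take a frame as in \ref{saturate}. Shrink $J$ so that the label of each $x\in X$, and the number of edges from $x$ to $y$ for all $x,y\in X$, are non-decreasing in $j$. The zones remain saturated.

Let $i$ be the first member of $J$, and write $G=G_i$. We show that $P_i\le P_j$ for all sufficiently large $j\in J$. Write $G'=G_j$, and put
$$N=|E(G)|+t,\qquad r=|V(G)|\,(|X|+1)\,N,\qquad M=t(r+1).$$
Each $x\in X$ will have centre $x$, and initially $I(x)=O(x)=\{x\}$. We build the rest of the model one zone at a time.

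Fix a zone $Z$, with state $(\Gamma,Y,\mathcal L)$, and let $L_1,\ldots,L_n$ be the links of $Z_i$. If $n=0$ its interior is empty and there is nothing to do, so assume $n\ge1$. Then $\Gamma\ne\emptyset$. By saturation each member of $X\setminus Y$ is seen by some vertex, and so is early or late.

A {\em run} is a sequence of consecutive links of $Z_j$. A vertex is {\em private} to a run if it is interior to $Z_j$ and all the links containing it belong to the run. For a run $\mathcal R$, let $W(\mathcal R,\gamma)$ be the set of its private vertices in channel $\gamma$, and let $W(\mathcal R,\gamma,x)$ be the set of those that see $x$. Call $\mathcal R$ {\em rich} if all these sets, for $\gamma\in\Gamma$ and $x\in X\setminus Y$, have at least $M$ members.

\claim{1}{If $j$ is sufficiently large, $Z_j$ has disjoint runs and links
$$\mathcal O_1,\ L_1',\ \mathcal I_1,\ L_1'',\quad\ldots,\quad\mathcal O_n,\ L_n',\ \mathcal I_n,\ L_n''$$
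in this order, such that for $1\le p\le n$:
\begin{itemize}
\item the runs $\mathcal O_p$ and $\mathcal I_p$ are rich;
\item $L_p\le L_p'$ and $L_p\le L_p''$, with extended labels; and
\item if $0\in\Gamma$, then for $\mathcal R\in\{\mathcal O_p,\mathcal I_p\}$, every non-root vertex of $L_p'$ has at least $r$ neighbours in $W(\mathcal R,0)$, and at least $r$ in $W(\mathcal R,0,x)$ for each $x\in X\setminus Y$.
\end{itemize}}

Suppose that three links of a run satisfy $[\gamma],[\gamma,x],[\gamma]$ in this order. The vertex that witnesses the middle demand is private to the run: if $\gamma=0$ it lies in only one link, and otherwise its track moves on in both outer links. For the same reason, successive triples give different vertices. Likewise, triples $[\gamma],[\gamma],[\gamma]$ give different members of $W(\mathcal R,\gamma)$. So one fixed finite sequence of demands forces a run to be rich.

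Since $L_p\in\mathcal L$, saturation now provides all the runs and the links $L_p''$. It also provides $2(|X|+1)t$ links satisfying $[L_p]$ between $\mathcal O_p$ and $\mathcal I_p$. The third bullet concerns at most $2(|X|+1)$ sets, and by \ref{dense} each of them rules out fewer than $t$ vertices. Different links have disjoint sets of non-root vertices, so one of these links can serve as $L_p'$. Thus (1) holds.

\medskip

Let $(c_p,I_p,O_p)$ be a model showing that $L_p\le L_p'$. Every root of $L_p'$ is the centre of the corresponding root of $L_p$. Hence all the other vertices used by this model are non-root vertices of $L_p'$.

For a vertex $v$ of $Z_i$, let $L_{f(v)}$ and $L_{g(v)}$ be the first and last links containing it. An interior vertex $v$ is {\em inner} if $f(v)=g(v)$, and is a {\em joint} otherwise. Call a track of $Z_i$ {\em long} if it has more than one vertex; then its channel belongs to $\Gamma$. Every joint lies on a long track. The first vertices of the long tracks are the early roots of $Z$, and their last vertices are the late roots.

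If $v$ is a joint, an early root or a late root, we define a subpath $R(v)$ of the corresponding track of $Z_j$ as follows.
\begin{itemize}
\item It starts at $v$ if $v$ is an early root, and otherwise at $c_{f(v)}(v)$, a right root of $L'_{f(v)}$.
\item It ends at $v$ if $v$ is a late root, and otherwise at $c_{g(v)}(v)$, a left root of $L'_{g(v)}$.
\end{itemize}

\claim{2}{The paths $R(v)$ are pairwise disjoint, and contain no non-root vertex of any $L_p'$.}

The links $L_p$ and $L_p'$ use the same channels $\gamma\ge 1$. If they do not use $\gamma$, then track $\gamma$ of $Z_j$ has just one vertex in $L_p'$, a root. If they do, let $u,v$ be the left and right roots of $L_p$ on that track. Then $R(u)$ ends at the left root of $L_p'$, and $R(v)$ starts at the right root, which is a different and later vertex of the track. Thus (2) holds.

\medskip

We now define the model on $Z_i$. We also define sets $I^*(v)\subseteq I(v)$ and $O^*(v)\subseteq O(v)$, which will supply most of the edges.

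{\em Inner vertices.} Let $v$ be inner, with $f(v)=g(v)=p$. Then $L_p$ uses channel $0$, so $0\in\Gamma$. Put $c(v)=c_p(v)$, which is a non-root vertex of $L_p'$. Form $I^*(v)$ by taking $N$ neighbours of $c(v)$ from $W(\mathcal I_p,0)$, and $N$ from each set $W(\mathcal I_p,0,x)$. Form $O^*(v)$ from $\mathcal O_p$ in the same way. By (1) and the choice of $r$, these sets can be chosen greedily to be disjoint for different $v$. By \ref{direction}, the members of $I^*(v)$ are in-neighbours of $c(v)$, and those of $O^*(v)$ are out-neighbours. Put $I(v)=I_p(v)\cup I^*(v)$ and $O(v)=O_p(v)\cup O^*(v)$.

{\em Joints.} Let $v$ be a joint, in channel $\gamma$. Let $c(v)$ be the right root of $L''_{f(v)}$ in channel $\gamma$; it lies on $R(v)$, since $f(v)<g(v)$. Let $I(v)$ consist of $I_{f(v)}(v)$ and the vertices of $R(v)$ up to and including $c(v)$. Let $O(v)$ consist of $O_{g(v)}(v)$ and the vertices of $R(v)$ from $c(v)$ onwards. Put $I^*(v)=W(\mathcal I_{f(v)},\gamma)$ and $O^*(v)=W(\mathcal O_{g(v)},\gamma)$. By the order in (1), these are subsets of $I(v)$ and $O(v)$ respectively.

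{\em Roots.} If $v$ is an early root, in channel $\gamma$, add $V(R(v))\cup O_{g(v)}(v)$ to $O(v)$, and put $O^*(v)=W(\mathcal O_{g(v)},\gamma)$. If $v$ is a late root, add $I_{f(v)}(v)\cup V(R(v))$ to $I(v)$, and put $I^*(v)=W(\mathcal I_{f(v)},\gamma)$.

By (2), no vertex has been assigned to two different vertices of $Z_i$. Apart from members of $X$, which are their own centres, every vertex used is interior to $Z_j$. So we may carry out this construction in all zones at once, and the first two conditions for a model hold. The construction has three further properties.
\begin{itemize}
\item[(a)] For interior $v$, the extended label of $c(v)$ is at least that of $v$. (For joints this is because $L_{f(v)}\le L''_{f(v)}$.)
\item[(b)] Whenever $I^*(v)$ is defined, it has at least $N$ members, all private to $\mathcal I_{f(v)}$, and each $x\in X\setminus Y$ is seen by at least $N$ of them. Also $I_{f(v)}(v)\subseteq I(v)$.
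\item[(c)] The same holds for $O^*(v)$, with the run $\mathcal O_{g(v)}$. Also $O_{g(v)}(v)\subseteq O(v)$.
\end{itemize}
The roots of $P_i$ lie in $X$, so the roots are respected. The labels are respected by (a) and the choice of $J$. It remains to count edges.

\claim{3}{For all $u,v\in V(G)$, there are at least as many edges of $G'$ from $O(u)$ to $I(v)$ as there are edges of $G$ from $u$ to $v$.}

We may assume that $G$ has an edge from $u$ to $v$. If $u,v\in X$, the claim follows from the choice of $J$.

Suppose that $u,v$ are interior to different zones. There is no edge from the interior of a zone to the interior of a later one, in $G$ or in $G'$. So the zone of $v$ comes first, and $G'$ has no edge from $I^*(v)$ to $O^*(u)$. By \ref{dense}, it has more than $|E(G)|$ edges from $O^*(u)$ to $I^*(v)$.

We may therefore assume that one of $u,v$ is interior to the zone $Z$ considered above, and that the other is interior to $Z$ or belongs to $X$. If the other belongs to $Y$, the claim follows from (a). If $v\in X\setminus Y$ is early, then at least $N$ vertices of $O^*(u)$ see $v$, and so have edges to $v$. If $u\in X\setminus Y$ is late, then similarly $u$ has edges to at least $N$ vertices of $I^*(v)$.

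In the remaining cases, $u$ is interior or early, and $v$ is interior or late. An early vertex with an edge to the interior is a root of $Z$, and so is a late vertex with an edge from the interior. Hence $O^*(u)$ and $I^*(v)$ are both defined in $Z$. By \ref{direction}, $g(u)\ge f(v)$.

If $g(u)=f(v)=p$, then $u,v$ both belong to $L_p$, and there are enough edges from $O_p(u)\subseteq O(u)$ to $I_p(v)\subseteq I(v)$. If $g(u)>f(v)$, then the run $\mathcal O_{g(u)}$ comes after $\mathcal I_{f(v)}$. By \ref{direction} there is no edge from $I^*(v)$ to $O^*(u)$, and so by \ref{dense} there are more than $|E(G)|$ edges from $O^*(u)$ to $I^*(v)$. These two cases include the case $u=v$. Thus (3) holds.

\medskip

Consequently $P_i\le P_j$, and the proof of \ref{pieces} is complete.~\bbox

\noindent{\bf Proof of \ref{bounded}.\ \ }
Let $Q$ have one element. A $t$-dense digraph of width at most $k$ is a $(Q,0)$-piece, so the result follows from \ref{pieces} and \ref{models}.~\bbox

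\section{A counter-example}

As in the example of Kim and Seymour \cite{KS} for strong minors, we place an antichain in the edges between two cliques, and fix its position with two small anchors. Butterfly contractions can exploit spare vertices, so we also arrange that one path must use nearly every vertex.

A permutation $\sigma$ {\em contains} a permutation $\pi$ of $\{1,\ldots,n\}$ if there exist $s_1<\cdots<s_n$ such that $\sigma(s_i)<\sigma(s_j)$ exactly when $\pi(i)<\pi(j)$. It is known that there are infinitely many permutations none of which contains another; see \cite{SB}.

For a permutation $\pi$ of $\{1,\ldots,n\}$ with $n\ge2$, let $N=2n+8$. We define a simple digraph $G(\pi)$ with vertex set $\{1,\ldots,N\}$. Its {\em lower half} is $\{1,\ldots,n+4\}$, and the other vertices form its {\em upper half}. Its edges are:
\begin{itemize}
\item $(i,i+1)$ for $1\le i<N$, together with $(1,3)$ and $(N-2,N)$;
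\item $(j,i)$ whenever $i<j$ and $i,j$ are in the same half; and
\item $(n+5+i,\ 3+\pi(i))$ for $1\le i\le n$.
\end{itemize}
Each half induces a semi-complete digraph. So \ref{anti} is a consequence of the following.

\begin{thm}\label{perm}
If $G(\pi)$ is a butterfly minor of $G(\sigma)$, then $\sigma$ contains $\pi$.
\end{thm}
\Proof Let $G=G(\pi)$ and $G'=G(\sigma)$, where $G'$ has $N'=2n'+8$ vertices. By \ref{models} there is a model $(c,I,O)$ of $G$ in $G'$. Every path $u_1,\ldots,u_q$ of $G$ {\em lifts} to a path of $G'$ from $c(u_1)$ to $c(u_q)$ that runs through $O(u_1),I(u_2),O(u_2),\ldots,I(u_q)$ in order. Disjoint paths have disjoint lifts. The list of edges gives:

\claim{1}{For $3\le p\le N'-2$, every path of $G'$ from a vertex less than $p$ to a vertex greater than $p$ contains $p$.}

The sets $T_1=\{1,2,3\}$ and $T_2=\{N-2,N-1,N\}$ induce complete digraphs in $G$.

\claim{2}{Two vertices of $T_1$ have centres $1,2$, and two vertices of $T_2$ have centres $N'-1,N'$.}

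Let $p_1<p_2<p_3$ be the centres of the vertices of one of these sets. One of its edges lifts to a path from $p_1$ to $p_3$ that avoids $p_2$. By (1), $p_2\in\{2,N'-1\}$. So the three centres include either $1,2$ or $N'-1,N'$, and the two sets $T_1,T_2$ take different alternatives.

Using two edges of the third kind, we can join any two vertices of $T_2$ to any two vertices of $T_1$ by disjoint paths of $G$. If $T_2$ took the first alternative, there would therefore be two disjoint paths of $G'$ from $\{1,2\}$ to $\{N'-1,N'\}$, contrary to (1). Thus (2) holds.

\medskip

By (2) we can choose $a\in\{1,2\}$ with $c(a)\in\{1,2\}$, and $b\in\{N-1,N\}$ with $c(b)\in\{N'-1,N'\}$. Let $P$ be a lift of the path $a,3,4,\ldots,N-2,b$. By (1), $P$ contains $3,4,\ldots,N'-2$ in this order. The other four vertices of $G'$ are centres of members of $T_1\cup T_2$.

It follows that $I(a)=\{c(a)\}$ and $O(b)=\{c(b)\}$. It also follows that for $4\le v\le N-3$, the set $J(v)=I(v)\cup O(v)$ is a subset of $\{3,\ldots,N'-2\}$, and that for $4\le u<v\le N-3$, every member of $J(u)$ is less than every member of $J(v)$.

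Since $(n+4,a)$ is an edge of $G$, the set $J(n+4)$ contains an in-neighbour of $c(a)$, and so meets the lower half of $G'$. Hence $J(4),\ldots,J(n+3)$ lie in the lower half. Similarly, the edge $(b,n+5)$ shows that $J(n+6),\ldots,J(2n+5)$ lie in the upper half.

For $1\le i\le n$, there is an edge of $G'$ from $J(n+5+i)$ to $J(3+\pi(i))$. It goes from the upper half to the lower half, and so equals $(n'+5+s_i,\ 3+\sigma(s_i))$ for some $s_i$. The order of the sets $J(v)$ now shows that $s_1<\cdots<s_n$, and that $\sigma(s_i)<\sigma(s_j)$ exactly when $\pi(i)<\pi(j)$. Hence $\sigma$ contains $\pi$, and \ref{perm} and \ref{anti} follow.~\bbox

\end{document}
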